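\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\ve}{\varepsilon}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\br}{\mathbf r}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Zeroes and oscillations of the spectral density]
{Zeroes and oscillations of the spectral density of the periodic Schr\"odinger operator with Wigner--von Neumann potential of arbitrary power decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Schr\"odinger operator on the half-line whose potential consists of a periodic part, a summable part $q_1$ and the term $\frac{c\sin(2\omega x+\delta)}{(x+1)^\gamma}$. The behaviour of its spectral density at resonance points was known for $\gamma>\frac12$. We find it for all $0<\gamma\le1$, all frequencies and all boundary conditions, at every non-degenerate inner point of a band. At some resonances the density has a zero of power or exponential type, and we give its asymptotics including the constant factor. At others, of higher order, it oscillates and may have lower limit zero and upper limit infinity. At an exponential zero, summability of $q_1$ yields the exact asymptotics only outside a set of finite logarithmic measure, and we find the optimal power weight that removes this set. This answers a question of Simonov in the negative.
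\end{abstract}

\maketitle

\section{Introduction}

A summable perturbation of a one-dimensional periodic Schr\"odinger operator leaves the spectral density continuous and positive inside the bands. The Wigner--von Neumann potential shows that this fails for slower decay. It resonates with the Bloch waves at isolated energies, where an embedded eigenvalue may appear \cite{vNW,KN}. The eigenvalue requires one particular boundary condition. For the others the resonance is seen as a zero of the spectral density, a pseudogap, and the problem is to find the shape of this zero.

Let $\mathcal L_\alpha$, $\alpha\in[0,\pi)$, be the self-adjoint operator in $L_2(\mathbb R_+)$ associated with the equation
\begin{equation}\label{eq}
-\psi''+\Bigl(q(x)+\frac{q_0(x)}{(x+1)^\gamma}+q_1(x)\Bigr)\psi=\lambda\psi,\qquad q_0(x):=c\sin(2\omega x+\delta),
\end{equation}
and the condition $\psi(0)\cos\alpha-\psi'(0)\sin\alpha=0$. Throughout, all coefficients are real, $q$ is $a$-periodic and locally summable, $q_1\in L_1(\mathbb R_+)$ and $0<\gamma\le1$. Let $\varphi_\alpha(x,\lambda)$ be the solution with $\varphi_\alpha(0)=\sin\alpha$, $\varphi_\alpha'(0)=\cos\alpha$, and let $\rho_\alpha$ be the corresponding spectral measure.

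The essential spectrum consists of the bands of $-\frac{d^2}{dx^2}+q$. Let $k(\lambda)$ be the quasi-momentum. A point $\nu$ of a band is called \emph{inner} if $k(\nu)\notin\pi\mathbb Z$. At inner points $k'>0$, and we normalize the Bloch solution $\psi_+$ with multiplier $e^{ik}$ by $\im(\overline{\psi_+}\psi_+')=1$. The strength of the first order resonance is
\begin{equation}\label{beta}
\beta_1(\nu):=\tfrac12\bigl|\langle q_0\psi_+^2(\cdot,\nu)\rangle\bigr|,
\end{equation}
where $\langle\cdot\rangle$ is the mean value in $x$. It can be non-zero only at the critical points of \cite{KN}, given by $k(\nu)\in\pm a\omega+\pi\mathbb Z$. For small $\gamma$ there are also resonances of higher order, $k(\nu)\in ja\omega+\pi\mathbb Z$ \cite{Lu,LO}.

Our main results are Theorems \ref{main} and \ref{sharp} of Section \ref{s:result}. At first order resonances they give the following.

\begin{thm*}
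Let $0<\gamma<1$, $\omega\notin\frac\pi a\mathbb Z$, and let $\nu$ be an inner point with $\beta:=\beta_1(\nu)\ne0$. Then $\nu$ is an eigenvalue of $\mathcal L_\alpha$ for exactly one $\alpha=\alpha_{cr}$.

1. For every $\alpha$, with $\mathrm B$ the beta function,
\[
\ln\rho_\alpha'(\lambda)\sim-\frac{\beta^{1/\gamma}}{\gamma}\,\mathrm B\Bigl(\frac32,\frac{1-\gamma}{2\gamma}\Bigr)\Bigl|\frac{k'(\nu)}a(\lambda-\nu)\Bigr|^{1-\frac1\gamma}\quad\text{as }\lambda\to\nu.
\]

2. There are functions
\[
S_\pm(\lambda)=\sum_{0\le j<\frac1\gamma-1}c_j^\pm|\lambda-\nu|^{j+1-\frac1\gamma}-c_*^\pm\ln|\lambda-\nu|,
\]
independent of $q_1$ and $\alpha$, such that $\rho_\alpha'e^{2S_\pm}$ for $\alpha\ne\alpha_{cr}$, and $(\lambda-\nu)^2\rho_{\alpha_{cr}}'e^{2S_\pm}$, have finite positive limits as $\lambda\to\nu\pm0$ outside a set $\cX$ with $\int_\cX\frac{d\lambda}{|\lambda-\nu|}<\infty$.

3. One can take $\cX=\emptyset$ if $q_1(x)=O(1/x)$ at infinity or if $x^{(1-\gamma)/3}q_1\in L_1$. The exponent $(1-\gamma)/3$ cannot be replaced by a smaller one.
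\end{thm*}

Higher order resonances bring a different effect. If $q\equiv0$, then for $\gamma\le\frac12$ the density has a second pseudogap at $4\omega^2$. At the points $l^2\omega^2$ with $3\le l<1+\frac1{2\gamma}$ it has a positive limit from the left, while from the right its lower limit is $0$ and its upper limit is $\infty$. Corollary \ref{free} describes all of $(0,\infty)$ in this case. For general $q$ we leave out the band edges and the degenerate resonances called parabolic below.

The closest results are two theorems for $\omega\notin\frac\pi{2a}\mathbb Z$ and $\alpha\ne\alpha_{cr}$. Naboko and Simonov \cite{NS} proved for $\gamma=1$ that $\rho_\alpha'(\lambda)|\lambda-\nu|^{-2\beta_1}$ has non-zero one-sided limits. Simonov \cite{S} found the exponential asymptotics for $\frac12<\gamma<1$ under the condition $q_1(x)=O(x^{-1-p})$ with some $p>0$, and left open whether $q_1\in L_1$ is enough. Theorem \ref{sharp} shows that it is not. For $q\equiv0$ and $\gamma=1$ the problem, including the case $\alpha=\alpha_{cr}$, goes back to Hinton, Klaus and Shaw \cite{HKS}, Klaus \cite{K} and Behncke \cite{B}. For arbitrary $\gamma>0$, Lukic \cite{Lu} and Lukic and Ong \cite{LO} proved absolute continuity away from the resonances. Exponential zeroes at the edge of the spectrum were studied in \cite{Y,KLS}.

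Section \ref{s:prelim} contains a formula for the density and a Liouville--Green estimate. In Section \ref{s:red} we reduce \eqref{eq} to a slowly varying model system and classify the inner points. The model system is analysed in Section \ref{s:model}, and the results on the density are proved in Section \ref{s:result}. Section \ref{s:disc} compares the method with earlier ones.

\section{Preliminaries}\label{s:prelim}

We write $W\{f,h\}=fh'-f'h$ and $[u,v]=\det(u,v)$, and put
\[
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad E=\begin{pmatrix}0&0\\1&0\end{pmatrix},
\]
$\bn=(1,i)^\top$, $\be_\pm=(1,\pm1)^\top$. Thus $J\bn=i\bn$, $\sigma_1\bn=i\bar\bn$, $\sigma_1\be_\pm=\pm\be_\pm$, and $|[\bn,u]|=\|u\|$ for real $u$. In estimates, $C$ and $c$ denote positive constants.

The first tool is a Weyl--Titchmarsh type formula; compare \cite{C,KS}.

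\begin{prop}\label{WT}
Suppose that $|W\{\psi_+,\varphi_\alpha\}(x)|\to F(\lambda)>0$ as $x\to\infty$, locally uniformly on an open interval of inner points. Then on this interval $\rho_\alpha$ is absolutely continuous and $\rho_\alpha'=1/(\pi F^2)$.
\end{prop}

\begin{proof}
Replace the potential by $q$ for $x>X$. The Weyl solution of the new operator is $\psi_+$ for $x>X$. Hence its Weyl function extends continuously to the interval, with imaginary part $|W\{\psi_+,\varphi_\alpha\}(X)|^{-2}$. At non-real points the new and the old Weyl functions lie in the same Weyl disc, which shrinks to a point as $X\to\infty$. So the spectral measures converge vaguely.
\end{proof}

The second tool concerns real systems
\begin{equation}\label{sys}
u'=(A+R)u,\qquad A=\begin{pmatrix}0&P\\Q&0\end{pmatrix},
\end{equation}
with $P,Q\in C^2$. Where $PQ\ne0$ we put
\[
\mu=|PQ|^{1/2},\quad w=|P/Q|^{1/4},\quad D=\diag(w,w^{-1}),\quad M=\begin{pmatrix}0&\sgn P\\\sgn Q&0\end{pmatrix},
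\]
and $\eta=w'/(2w\mu)$. We always write $v=D^{-1}u$, and $V(x,x')$ is the matrix taking $v(x')$ to $v(x)$. For an interval $\cI$ let
\[
\cE(\cI)=\sup_\cI|\eta|+\int_\cI\bigl(|\eta'|+\mu\eta^2+(w^2+w^{-2})\|R\|\bigr)dx.
\]

\begin{lem}\label{LG}
If $PQ\neq0$ on $\cI$ and $\cE(\cI)\le\frac12$, then for $x,x'\in\cI$
\[
\bigl\|V(x,x')-e^{M\int_{x'}^x\mu}\bigr\|\le C\,\cE(\cI)\,\bigl\|e^{M\int_{x'}^x\mu}\bigr\|,
\]
with an absolute constant $C$.
\end{lem}

\begin{proof}
We have $v'=(\mu M-2\mu\eta\sigma_3+D^{-1}RD)v$. The matrix $Y=M^{-1}\sigma_3$ satisfies $MY-YM=2\sigma_3$. So the substitution $v=(I+\eta Y)z$ gives $z'=(\mu M+\widetilde R)z$ with $\int_\cI\|\widetilde R\|\le C\cE(\cI)$. Since $\|e^{Mt}\|$ equals either $1$ or $e^{|t|}$, the iteration series for $z$ gives the estimate.
\end{proof}

We also use Levinson's theorem \cite[Theorem 1.3.1]{E} in the following form. If $\mu>0$ and $\widetilde R\in L_1$, and $M\mathbf v=\varrho\mathbf v$, then $v'=(\mu M+\widetilde R)v$ has a solution $e^{\varrho\int^x\mu}(\mathbf v+o(1))$.

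\section{Reduction to the model problem}\label{s:red}

Fix an inner point $\nu$. We use the parameter $\ve=(k(\lambda)-k(\nu))/a$ in place of $\lambda$, and put $N=\lfloor1/\gamma\rfloor$, $\gamma_1=(N+1)\gamma-1\in(0,\gamma]$.

\subsection*{Step 1. Variation of parameters}
Choose $\psi_+$ analytic in $\lambda$ near $\nu$ and let $\chi=e^{-i\ve x}\psi_+$. Define a real matrix $\Phi$ by $\Phi\bn=e^{-i\ve x}(\psi_+,\psi_+')^\top$. Then $\det\Phi=1$, and $(\psi,\psi')^\top=\Phi u$ turns \eqref{eq} into
\begin{gather*}
u'=\bigl(\ve J+((x+1)^{-\gamma}q_0+q_1)F\bigr)u,\\
F=\Phi^{-1}E\Phi=-\frac{|\chi|^2}2J+\frac12\begin{pmatrix}-\im\chi^2&\re\chi^2\\\re\chi^2&\im\chi^2\end{pmatrix}.
\end{gather*}

\subsection*{Step 2. Elimination of oscillating terms}
We iterate the Harris--Lutz transformation \cite{HL}, as in the method of averaging \cite{N}.

\begin{lem}\label{avg}
There are real functions $d(\ve,g)=\ve+\sum_{n=1}^Nd_n(\ve)g^n$ and $b(g)$, analytic near the origin, and a real matrix $\Psi(x,\ve)$ of determinant one, all independent of $q_1$, with the following properties for $x\ge x_0$ and small $\ve$.

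1. The substitution $(\psi,\psi')^\top=\Psi u$ turns \eqref{eq} into \eqref{sys} with
\begin{equation}\label{model}
P=b+d,\quad Q=b-d,\quad g=x^{-\gamma},\quad R=q_1\Psi^{-1}E\Psi+O(x^{-1-\gamma_1}).
\end{equation}
The matrix $R$ is traceless and continuous in $\ve$, and $\|R\|\le r(x):=C(|q_1(x)|+x^{-1-\gamma_1})$.

2. $\Psi$ is bounded and Lipschitz in $\ve$ uniformly in $x$. After multiplying $\psi_+$ by a unimodular constant, $\Psi=\Phi+O(x^{-\gamma})$.

3. Either $b\equiv0$, or $b>0$ for small $g>0$ and $b$ has a zero of order $l\le N$ at $g=0$. The second case requires $k(\nu)\in ja\omega+\pi\mathbb Z$ for some integer $|j|\le N$.

4. $b(g)=\beta_1(\nu)g+O(g^2)$, and $d_1\equiv0$ if $\omega\notin\frac\pi a\mathbb Z$.
\end{lem}

\begin{proof}
Let $\mathcal A$ be the algebra of finite sums $\sum e^{i\theta x}p_\theta(x,\ve)$, where $\theta$ is real and $p_\theta$ depends analytically on small $\ve$ with values in the continuous $a$-periodic functions. The entries of $q_0F$ lie in $\mathcal A$. On periodic functions, $\frac d{dx}+i\theta$ has a bounded inverse if $\theta\notin\frac{2\pi}a\mathbb Z$, and $\frac d{dx}$ has one on functions of zero mean. By the Neumann series, for $f\in\mathcal A$ and $n\in\{0,\pm2\}$ the equation $p'-in\ve p=f-\langle f\rangle$ has a solution in $\mathcal A$.

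The map $\operatorname{ad}Y:=JY-YJ$ on traceless matrices has eigenvalues $0,\pm2i$. So for a real traceless $F_n$ with entries in $\mathcal A$ we can solve $Y'-\ve\operatorname{ad}Y=F_n-\langle F_n\rangle$ in the same class. Write $\langle F_n\rangle=d_n(\ve)J+B_n(\ve)$ with $B_n$ symmetric. The map $\operatorname{ad}$ is invertible on symmetric traceless matrices. Subtracting from $Y$ the matrix $\operatorname{ad}^{-1}\bigl((B_n(\ve)-B_n(0))/\ve\bigr)$, we obtain $Y_n$ with
\[
Y_n'-\ve\operatorname{ad}Y_n=F_n-d_n(\ve)J-B_n(0).
\]

First regard $g$ as a constant in $u'=(\ve J+gq_0F)u$. If $F_n$ is the coefficient of $g^n$, the substitution $u=e^{g^nY_n}\tilde u$ replaces it by $d_nJ+B_n(0)$. It leaves the lower coefficients unchanged and keeps the higher ones in the same class. After $N$ steps the matrix of the system is $dJ+B(g)+O(g^{N+1})$, where $B(g)=\sum_{n\le N}B_n(0)g^n$. If $B\not\equiv0$, then $B=g^l(B_l(0)+O(g))$ with $B_l(0)\ne0$. Hence $B=b(g)e^{\theta(g)J}\sigma_1e^{-\theta(g)J}$ with $b$ and $\theta$ analytic and $b>0$ for $g>0$. If $B\equiv0$, put $b=\theta=0$. Thus $\Psi=\Phi e^{gY_1}\cdots e^{g^NY_N}e^{\theta(g)J}$ transforms the equation $-\psi''+(q+gq_0)\psi=\lambda\psi$ into
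\begin{equation}\label{frozen}
u'=\bigl(dJ+b\sigma_1+O(g^{N+1})\bigr)u.
\end{equation}
Now put $g=x^{-\gamma}$. The derivative of $g$ and the difference $(x+1)^{-\gamma}-g$ add $O(x^{-1-\gamma})$. This proves 1 and 2.

In the basis $\bn,\bar\bn$, the coefficient of $g^n$ contains, modulo $2\pi/a$, only the frequencies $2j\omega$ on the diagonal, $2j\omega+2k(\nu)/a$ in one corner and $2j\omega-2k(\nu)/a$ in the other, with $|j|\le n$. Indeed, this holds at the start and is preserved by each step. This gives 3. Assertion 4 follows from the formula for $F$.
\end{proof}

\subsection*{Step 3. Types of inner points}
We call $\nu$ \emph{regular} if $b\equiv0$. Otherwise let $m\le l$ be the smaller of the orders of vanishing of $b(g)$ and $d(0,g)$, and let $b_0$, $d_0$ be their coefficients of $g^m$. Put
\[
P_0=b_0+d_0,\quad Q_0=b_0-d_0,\quad\beta=|P_0Q_0|^{1/2},\quad s=m\gamma\le1,\quad\varkappa=1+s-2l\gamma.
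\]
We call $\nu$ \emph{hyperbolic} if $P_0Q_0>0$, \emph{elliptic} if $P_0Q_0<0$, and \emph{parabolic} if $P_0Q_0=0$. At a hyperbolic point $P_0,Q_0>0$, $l=m$ and $\varkappa=1-s$. If $s=1$, then $l=m=N$ and $\varkappa=0$.

By Lemma \ref{avg}, each band has finitely many non-regular inner points, and none if $\omega\in\frac\pi a\mathbb Z$. If $\omega\notin\frac\pi a\mathbb Z$ and $\beta_1(\nu)\ne0$, then $\nu$ is hyperbolic with $m=1$, $d_0=0$ and $\beta=\beta_1(\nu)$. For $\gamma>\frac12$ all other inner points are regular.

\subsection*{Step 4. The density in terms of the model system}
Let $u_\alpha$ be the solution of \eqref{sys}, \eqref{model} corresponding to $\varphi_\alpha$.

\begin{lem}\label{dens}
For small $\ve\ne0$ there is a solution $u_+(x,\ve)$, continuous in $\ve$, which differs by $o(1)$ from a unimodular multiple of $\bn$ as $x\to\infty$. In a punctured neighbourhood of $\nu$ the measure $\rho_\alpha$ is absolutely continuous, with the continuous positive density
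\begin{equation}\label{rho}
\rho_\alpha'(\lambda)=\frac1{\pi|[u_+,u_\alpha]|^2}.
\end{equation}
If $\nu$ is regular, this holds in a full neighbourhood.
\end{lem}

\begin{proof}
Locally uniformly in $\ve\ne0$, as $x\to\infty$ we have $\cE([x,\infty))\to0$ and $D\to I$, and $M=J\sgn\ve$. By Lemma \ref{LG}, the solution equal to $\exp(M\int_{x_0}^X\mu)\bn$ at $X$ converges locally uniformly in $\ve$ as $X\to\infty$. Its limit is $u_+$. Then $\|u_\alpha(x)\|\to|[u_+,u_\alpha]|>0$ locally uniformly. Since $|W\{\psi_+,\varphi_\alpha\}|=\|\Phi^{-1}\Psi u_\alpha\|$, Proposition \ref{WT} applies. If $b\equiv0$, the system is $u'=(dJ+R)u$, and the iteration series around $\exp(J\int d)$ converges uniformly for all small $\ve$.
\end{proof}

Note that $[u_+,\overline{u_+}]=-2i$. A unimodular factor in $u_+$ will never matter.

\section{Model problem}\label{s:model}

Let $\nu$ be hyperbolic or elliptic. Solutions oscillate where $PQ<0$ and tunnel where $PQ>0$, so we first locate the zeroes of $PQ$, the turning points. With $h=(d(\ve,g)-d(0,g))/\ve=1+O(g)$ we have
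\[
P=h(\widetilde P+\ve),\qquad Q=h(\widetilde Q-\ve),\qquad \widetilde P\sim P_0x^{-s},\quad\widetilde Q\sim Q_0x^{-s}.
\]
The last two relations hold uniformly in $\ve$ as $x\to\infty$ and can be differentiated in $x$. We fix $x_0$ so large that on $[x_0,\infty)$ the functions $\widetilde P,\widetilde Q$ and their derivatives are comparable to their leading terms, and $h,\partial_\ve d\in[\frac12,2]$.

For small $\ve\ne0$ the picture is as follows. At a hyperbolic point there is one turning point $y$, and $PQ>0$ on $[x_0,y)$; we put $y_1=y_2=y$. At an elliptic point there are no turning points if $\ve d_0>0$. If $\ve d_0<0$, there are two, $y_1<y_2=:y$, and $PQ>0$ exactly between them. Implicit differentiation gives
\begin{equation}\label{y}
y_j\asymp|\ve|^{-1/s},\qquad-\frac{d\ln y_j}{d\ln|\ve|}\asymp1.
\end{equation}
For $s<1$ define
\begin{gather*}
S(\ve)=\int_{\{x\ge x_0:\,PQ>0\}}\mu\,dx,\\
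\Omega(\ve)=\sum_{j=1,2}\int_{y_j/2}^{2y_j}|q_1(x)|\min\Bigl\{\Bigl|1-\frac x{y_j}\Bigr|^{-\frac12},\,y_j^{\frac{1-s}3}\Bigr\}dx.
\end{gather*}

Let $\Sigma(x)=\int_{x_0}^x\mu(t,0)dt$ and $\Theta(\ve)=\int_{x_0}^{y_1}\mu\,dx$ if $s<1$. Let $\Sigma(x)=\beta\ln x$ and $\Theta(\ve)=-\beta\ln|\ve|$ if $s=1$. For $\ve=0$ we have $w'\in L_1$, and $D$ has a limit $D_0$. By Levinson's theorem, for $\ve=0$ there is a solution
\[
u_0=\begin{cases}e^{-\Sigma(x)}(D_0\be_-+o(1)),&\nu\text{ hyperbolic},\\e^{i\Sigma(x)\sgn d_0}(D_0\bn+o(1)),&\nu\text{ elliptic}.\end{cases}
\]
In the first case $u_0$ is real, and all solutions not proportional to it grow. In the second case define $\xi(\ve),\zeta(\ve)$ by
\[
u_+(x_0,\ve)=\xi u_0(x_0)+\zeta\overline{u_0(x_0)};\qquad\text{then }|\xi|^2-|\zeta|^2=1.
\]
Finally, in the hyperbolic case let
\[
G_\pm(z)=\frac{2\beta}{b_0}\,e^{\mp\pi d_0}\,4^{-z}\Bigl|\frac{\Gamma(2z)}{\Gamma(z+id_0)}\Bigr|^2.
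\]

\begin{thm}\label{thm:model}
Let $\ve\to\pm0$.

1. If $\nu$ is hyperbolic, there is $\cN(\ve)\in\mathbb C$ such that $u_+(x,\ve)/\cN(\ve)\to u_0(x)$ for each $x$. If $s=1$, then $|\cN|^2=G_\pm(\beta)|\ve|^{-2\beta}$. If $s<1$, then $\ln|\cN|\sim S$, and $|\cN|\sim e^S$ along any set on which $\Omega\to0$.

2. If $\nu$ is elliptic, $s<1$, and either $\ve d_0>0$ or $\varkappa<0$, then $\zeta\to0$.

3. In the remaining elliptic cases, $e^{-2i\Theta\sgn d_0}\zeta/\xi$ has a non-zero limit, and $|\xi|\sim e^S$ if $s<1$. Here, if $\varkappa>0$, the limits are taken along any set on which $\Omega\to0$, and $S\to\infty$. If $\varkappa=0$, then $|\xi|$ has a finite limit greater than one.
\end{thm}

\begin{proof}
The change $u\mapsto\sigma_1\bar u$, $\ve\mapsto-\ve$ preserves the form of the problem and reverses the sign of $d_0$. So in Steps I--IV, where $s<1$, we assume that $\ve>0$ in the hyperbolic case and that $P_0<0<Q_0$ in the elliptic case. We write $o_T$ for a quantity whose norm has an upper limit, as $\ve\to0$, that tends to zero as $T\to\infty$.

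\subsection*{Step I. Estimates away from the turning points}
Let $\ell(x)$ be the smaller of $x$ and the distance from $x$ to the turning points. Let $\Delta=y$ in the hyperbolic case and $\Delta=y_2-y_1$ in the elliptic case. On $[y_1/2,2y]$ we have $|Q|\asymp y^{-1-s}|x-y|$. On the same interval $P\asymp y^{-s}$ in the hyperbolic case, and $|P|\asymp y^{-1-s}|x-y_1|$ in the elliptic case. Hence
\begin{equation}\label{size}
\mu\asymp y^{-1-s}\sqrt{\ell(\ell+\Delta)},\qquad w^2+w^{-2}\asymp\sqrt{1+\Delta/\ell}\qquad\text{on }[y_1/2,2y].
\end{equation}
In the elliptic case $Q(y_1)=2b(y_1^{-\gamma})\asymp y^{-l\gamma}$. So in both cases
\[
\Delta\asymp y^{1+s-l\gamma},\qquad S\asymp y^{-1-s}\Delta^2\asymp y^\varkappa.
\]
Put $\Lambda=\Delta S^{-2/3}$ if $\varkappa>0$ and $\Lambda=y^{(1+s)/2}$ if $\varkappa\le0$. Let $\tau(x)=x^{s-1}+\int_x^\infty r$.

\begin{lem}\label{err}
(a) If $\cI\subset[x,\infty)$, and either $\cI$ does not meet $(y_1/2,2y)$ or there are no turning points, then $\cE(\cI)\le C\tau(x)$.

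(b) If $\cI\subset[y_1/2,2y]$ and $\ell\ge T\Lambda$ on $\cI$, where $T\ge1$, then $\cE(\cI)\le CT^{-3/2}+C\Omega+o(1)$ as $\ve\to0$. The term with $\Omega$ can be omitted if $\varkappa\le0$, or if $q_1=0$ on $\cI$, or if $\ell\ge\theta y$ on $\cI$ with a fixed $\theta>0$.
\end{lem}

\begin{proof}
We have $|\widetilde P+\ve|,|\widetilde Q-\ve|\ge cx^{-1-s}\ell$, and the $j$-th derivatives of $\widetilde P,\widetilde Q$ are $O(x^{-s-j})$. So $|P^{(j)}/P|+|Q^{(j)}/Q|\le C\ell^{-j}$ for $j=1,2$, and
\[
|\eta|\le\frac C{\mu\ell},\qquad|\eta'|+\mu\eta^2\le\frac C{\mu\ell^2}.
\]
In case (a), $\ell\asymp x$, $w\asymp1$ and $\mu\ge cx^{-s}$, which gives the claim.

In case (b), \eqref{size} gives $\mu\ell\ge c(\ell/\Lambda)^{3/2}$. So the terms with $\eta$ contribute $O(T^{-3/2})$. If $\varkappa>0$, the weight $w^2+w^{-2}$ is at most $C\min\{(y/\ell)^{1/2},S^{1/3}\}$, and $S\le Cy^{1-s}$. So $R$ contributes at most $C\Omega+Cy^{-\gamma_1}+C\int_{y_1/2}^\infty|q_1|$. If $\varkappa\le0$, then $\Delta\le C\Lambda$ and the weight is bounded. It is also bounded if $\ell\ge\theta y$.
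\end{proof}

\subsection*{Step II. Passage through a simple turning point}
Let $\varkappa>0$. Put $\Lambda_j=|(PQ)'(y_j)|^{-1/3}\asymp\Lambda$ and $T_*=\frac23T^{3/2}$.

\begin{lem}\label{airy}
Suppose that $\Omega\to0$, or that $q_1=0$ within distance $T\Lambda_j$ of $y_j$. There is a real unit vector $\br_T$, depending only on $T$, such that
\[
V(y-T\Lambda_2,y+T\Lambda_2)=e^{T_*}(\be_-\br_T^\top+o_T).
\]
In the elliptic case, also $V(y_1-T\Lambda_1,y_1+T\Lambda_1)=e^{T_*}(\br_T\be_-^\top+o_T)$. The integral of $\mu$ between $y_j$ and $y_j\pm T\Lambda_j$ tends to $T_*$.
\end{lem}

\begin{proof}
Put $x=y+\Lambda_2t$ and $u=\diag(p,p^{-1})U$, where $p^2=P(y)\Lambda_2\asymp S^{1/3}$. Since $\Lambda/\Delta\to0$, for $|t|\le T$ the main part of the system for $U$ tends uniformly to $\left(\begin{smallmatrix}0&1\\-t&0\end{smallmatrix}\right)$. Moreover, $w/p\to|t|^{-1/4}$ for $t\ne0$, and $\Lambda_2\mu\to|t|^{1/2}$. The $L_1$ norm of the remainder is at most $CS^{1/3}\int_{|x-y|\le T\Lambda_2}r$, which tends to zero by either hypothesis.

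So $V$ converges to the corresponding real matrix $V_T$ of the Airy system. That system has the solution $U=(f,f')^\top$ with $f(t)=\sqrt\pi(\mathrm{Bi}(-t)+i\mathrm{Ai}(-t))$. By the asymptotics of the Airy functions \cite[\S9.7]{DLMF}, as $T\to\infty$ the vector $v=\diag(|t|^{1/4},|t|^{-1/4})U$ equals
\[
e^{i(T_*+\pi/4)}\bn+o(1)\ \text{ at }t=T,\qquad e^{T_*}(\be_-+o(1))\ \text{ at }t=-T.
\]
The real and imaginary parts of $e^{i(T_*+\pi/4)}\bn$ are orthonormal. Taking the real part as $\br_T$, we get the first formula.

The change $u\mapsto Ju$, $x\mapsto-x$ interchanges $P$ and $Q$ and turns $y_1$ into a point of the kind just considered. So the second limit is $J^{-1}V_T^{-1}J=V_T^\top$.
\end{proof}

\subsection*{Step III. Hyperbolic points with $s<1$}
Define
\begin{equation}\label{N}
\cN_1=\tfrac12[v_+(y/2),\be_+],\qquad\cN=\cN_1\exp\int_{x_0}^{y/2}\mu\,dx.
\end{equation}
First let $q_1\in L_1$ be arbitrary, and fix a small $\theta>0$. By Lemmas \ref{LG} and \ref{err}, $v_+((1+\theta)y)$ is bounded. Since $\|A\|\le Cy^{-s}$ near $y$, Gronwall's inequality gives
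\[
\|v_+((1-\theta)y)\|\le H:=C_\theta\exp(C\theta y^{1-s}).
\]
The real matrix $V=V(y/2,(1-\theta)y)$ has determinant one. By the same lemmas it equals $e^{S'}(\frac12\be_-\be_-^\top+o(1))$, where $S'=\int_{y/2}^{(1-\theta)y}\mu\ge cy^{1-s}$.

Let $\mathbf b$ be a real unit vector with $\|V\mathbf b\|=\|V\|$, and write $v_+((1-\theta)y)=p\,\mathbf b+p'J\mathbf b$. The identity $[v_+,\overline{v_+}]=-2i$ gives $|pp'|\ge1$, so $H^{-1}\le|p|\le H$. Also $v_+(y/2)=pV\mathbf b+O(He^{-S'})$. For small $\theta$ we have $He^{-S'}\to0$, and therefore
\[
v_+(y/2)=\cN_1(\be_-+o(1)),\qquad\bigl|\ln|\cN|-S\bigr|\le C\theta y^{1-s}+O_\theta(1).
\]
As $\theta$ is arbitrary, $\ln|\cN|\sim S$.

By Lemmas \ref{LG} and \ref{err}(a), uniformly for $x\le y/2$ beyond a fixed point,
\[
v_+(x)/\cN=e^{-\int_{x_0}^x\mu}\bigl(\be_-+O(\tau(x))+o(1)\bigr).
\]
In particular,
\begin{equation}\label{dom}
\|u_+(x)/\cN\|\le C\exp(-cx^{1-s}),\qquad x_0\le x\le y/2.
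\end{equation}
Any limit point of $u_+/\cN$ as $\ve\to0$ solves the system with $\ve=0$ and has the asymptotics of $u_0$. Hence $u_+/\cN\to u_0$.

Now let $\Omega\to0$. Then $v_+(y+T\Lambda_2)$ is a unimodular multiple of $\bn+o_T$. Since $|\br_T^\top\bn|=1$, Lemma \ref{airy} shows that $v_+(y-T\Lambda_2)$ is a unimodular multiple of $e^{T_*}(\be_-+o_T)$. Lemmas \ref{LG} and \ref{err}(b) on $[y/2,y-T\Lambda_2]$ give $|\cN|e^{-S}=1+o_T$. The left side does not depend on $T$, so it tends to $1$.

\subsection*{Step IV. Elliptic points with $s<1$}
The transfer matrix on $[x_0,T]$ is continuous in $\ve$. So
\begin{equation}\label{match}
v_+(T,\ve)=\xi e^{-i\Sigma(T)}\bn+\zeta e^{i\Sigma(T)}\bar\bn+|\xi|\,o_T.
\end{equation}
If $\ve<0$, there are no turning points, and $v_+(T,\ve)$ is a unimodular multiple of $\bn+o_T$. Hence $\zeta\to0$.

Let $\ve>0$. Then $M=-J$ for $x<y_1$, $M=\sigma_1$ on $(y_1,y)$, and $M=J$ for $x>y$. We claim that at a point $x_T<y_1$ specified below, up to a unimodular factor,
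\begin{equation}\label{exit}
v_+(x_T)=e^S(\xi_T\bn+\zeta_T\bar\bn+o_T).
\end{equation}
Here $\xi_T,\zeta_T$ do not depend on $\ve$, and as $T\to\infty$ we have $|\xi_T|\to1$ and $|\zeta_T|^2\to\lim_{\ve\to0}(1-e^{-2S})$.

If $\varkappa>0$ and $\Omega\to0$, take $x_T=y_1-T\Lambda_1$. By Lemmas \ref{LG}, \ref{err} and \ref{airy},
\[
V(x_T,y+T\Lambda_2)=e^S\bigl(\br_T\be_-^\top\cdot\tfrac12\be_-\be_-^\top\cdot\be_-\br_T^\top+o_T\bigr)=e^S(2\br_T\br_T^\top+o_T).
\]
This gives \eqref{exit} with $|\xi_T|=|\zeta_T|=1$.

If $\varkappa\le0$, let $y_*\in(y_1,y)$ be the zero of $d$. Put $\Lambda_*=|\partial_xd(y_*)|^{-1/2}\asymp\Lambda$ and $x=y_*+\Lambda_*t$, and take $x_T=y_*-T\Lambda_*$. Since $\Lambda=o(y)$, for bounded $t$ we have $\Lambda_*d\to t$ and $\Lambda_*b\to b_*$, and the $L_1$ norm of $R$ tends to zero. Here $b_*$ is the limit of a positive constant times $y^{\varkappa/2}$, so $b_*>0$ exactly when $\varkappa=0$. Also $S\to\pi b_*^2/2$. For $u=f_1\bn+f_2\bar\bn$ the limit system is
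\[
f_1'=itf_1-ib_*f_2,\qquad f_2'=-itf_2+ib_*f_1.
\]
It is diagonal if $b_*=0$. Otherwise we follow Zener \cite{Z}. The equation $f_1''=(i-t^2+b_*^2)f_1$ is solved by the parabolic cylinder function $f_1=e^{\pi b_*^2/8}\mathcal D_p(z)$, with $p=-ib_*^2/2$ and $z=\sqrt2e^{-i\pi/4}t$. Then $f_2$ is a constant multiple of $\mathcal D_{p-1}(z)$. On the rays $\arg z=-\frac\pi4$ and $\arg z=\frac{3\pi}4$ one has $\mathcal D_p(z)=z^pe^{-z^2/4}+O(1/z)$, and on the first ray $\mathcal D_{p-1}(z)\to0$ \cite[\S12.9]{DLMF}. So $|f_1|\to1$ and $f_2\to0$ as $t\to+\infty$, while $|f_1|\to e^{\pi b_*^2/2}$ as $t\to-\infty$. Moreover, $|f_1|^2-|f_2|^2=1$. In particular, the transfer matrices of the limit system are bounded. As $D=I+o_T$ at $t=\pm T$, \eqref{exit} follows.

Now apply Lemmas \ref{LG} and \ref{err} on $[T,x_T]$ and compare with \eqref{match}. We get $|\xi|e^{-S}=1+o_T$ and
\[
e^{2i\Theta}\frac\zeta\xi=\frac{\zeta_T}{\xi_T}\exp\Bigl(2i\int_{x_T}^{y_1}\mu\Bigr)+o_T.
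\]
For fixed $T$ the last integral converges as $\ve\to0$. By Cauchy's criterion the left side has a limit, whose modulus is $\lim(1-e^{-2S})^{1/2}$. This proves 2 and 3 for $s<1$.

\subsection*{Step V. The case $s=1$}
Let $\ve>0$, with $d_0$ of any sign. Now $A=\ve hJ+A_0/x$, where $A_0=d_0J+b_0\sigma_1$ and $b_0>0$. The eigenvalues of $A_0$ are $\pm\varrho$, with $\varrho=\beta$ in the hyperbolic case and $\varrho=i\beta$ in the elliptic case. Put
\[
t(x)=\ve\Bigl(x_0+\int_{x_0}^xh\Bigr)=\ve x\bigl(1+O(x^{-\gamma/2})\bigr).
\]
Then $A=t'(x)(J+A_0/t)+O(x^{-1-\gamma/2})$. So we compare \eqref{sys} with $U'=(J+A_0/t)U$.

Let $z=-2it$ and let $\mathsf U$ be Tricomi's function. By the differentiation formulas of \cite[\S13.3]{DLMF}, a solution is $U=f_1\bn+f_2\bar\bn$ with
\begin{align*}
f_1&=e^{-\pi d_0/2}z^\varrho e^{-z/2}\,\mathsf U(\varrho-id_0,1+2\varrho,z),\\
f_2&=-ib_0e^{-\pi d_0/2}z^\varrho e^{-z/2}\,\mathsf U(1+\varrho-id_0,1+2\varrho,z).
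\end{align*}
Since $\mathsf U(p,p',z)\sim z^{-p}$, we have $|f_1|\to1$ and $f_2\to0$ as $t\to\infty$. If $2\varrho\notin\mathbb Z$, then as $t\to0$ \cite[\S13.2]{DLMF}
\[
f_1=e^{-\pi d_0/2}\sum_\pm\frac{\Gamma(\pm2\varrho)}{\Gamma(\pm\varrho-id_0)}z^{\mp\varrho}(1+O(t)).
\]
The term with $z^{-\varrho}$ is the leading one for every $\varrho>0$.

In the hyperbolic case the eigenvectors of $A_0$ are $D_0\be_\pm$, and their $\bn$-coordinates have squared modulus $b_0/(2\beta)$. Therefore $U=c_-t^{-\beta}(D_0\be_-+o(1))$ as $t\to0$. For $\beta<\frac12$, more precisely,
\begin{equation}\label{frob}
U=c_-t^{-\beta}(D_0\be_-+O(t))+c_+t^\beta(D_0\be_++O(t)).
\end{equation}
Here $|c_-|^2=G_+(\beta)$ and $|c_+|^2=G_+(-\beta)$. In the elliptic case
\[
U=c_1t^{i\beta\sgn d_0}D_0\bn+c_2t^{-i\beta\sgn d_0}D_0\bar\bn+O(t),
\]
and $c_1c_2\ne0$ because $|d_0|>\beta$.

Let $\varpi(t)=\min(t,1)^{-\re\varrho}$. The matrix taking a solution of the comparison system from $t'$ to $t\le t'$ has norm at most $C\varpi(t)/\varpi(t')$. On $(0,1]$ this follows from Gronwall's inequality after diagonalizing $A_0$. On $[1,\infty)$ it holds because $U$ and $\overline U$ are bounded. Iterating the Volterra equation from infinity, we get, for a suitable unimodular factor in $u_+$,
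\begin{equation}\label{coul}
\|u_+(x,\ve)-U(t(x))\|\le C\varpi(t(x))\Bigl(x^{-\gamma/2}+\int_x^\infty r\Bigr).
\end{equation}
In the hyperbolic case put $\cN=c_-\ve^{-\beta}$. As in Step III, every limit point of $u_+/\cN$ is $u_0$. In the elliptic case use \eqref{coul} at $x=T$, as in \eqref{match}. This gives $\xi\ve^{-i\beta\sgn d_0}\to c_1$ and $\zeta\ve^{i\beta\sgn d_0}\to c_2$, and the proof is complete.
\end{proof}

It remains to describe $\Omega$ and $S$.

\begin{lem}\label{exc}
Let $s<1$. There is a set $\cX$ with $\int_\cX d\ve/|\ve|<\infty$ such that $\Omega\to0$ as $\ve\to0$ outside $\cX$. If $x^{(1-s)/3}q_1\in L_1$, or if $q_1(x)=O(1/x)$ at infinity, one can take $\cX=\emptyset$.
\end{lem}

\begin{proof}
The integral $\int_{x/2}^{2x}|1-x/y|^{-1/2}dy/y$ is finite and independent of $x$. By \eqref{y} and Fubini's theorem, $\int\Omega\,d\ve/|\ve|<\infty$. Choose $p(\ve)\to\infty$ with $\int p\,\Omega\,d\ve/|\ve|<\infty$, and take $\cX=\{p\,\Omega>1\}$. The first sufficient condition is immediate. Under the second, $\Omega\le C\theta^{1/2}+2\theta^{-1/2}\int_{y_1/2}^\infty|q_1|$ for each $\theta\in(0,1)$.
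\end{proof}

\begin{lem}\label{action}
Let $\nu$ be hyperbolic and $s<1$. As $\lambda\to\nu\pm0$,
\[
S=\sum_{0\le j<\frac1\gamma-m}c_j^\pm|\lambda-\nu|^{1+\frac jm-\frac1s}-c_*^\pm\ln|\lambda-\nu|+c^\pm+o(1),
\]
where $c_*^\pm=0$ unless $1/\gamma$ is an integer. The leading term is
\begin{equation}\label{lead}
S\sim|\ve|^{1-\frac1s}\int_0^\infty\bigl[(P_0t^{-s}\pm1)(Q_0t^{-s}\mp1)\bigr]_+^{1/2}dt.
\end{equation}
\end{lem}

\begin{proof}
Scaling $x=|\ve|^{-1/s}t$ and dominated convergence give \eqref{lead}. For the expansion let $\ve>0$ and $g_*=y^{-\gamma}$. By the implicit function theorem, $g_*$ is an analytic function of $|\lambda-\nu|^{1/m}$ with a simple zero, and $\ve=g_*^m(Q_0+O(g_*))$ is analytic in $g_*$. Put $z=g_*/g$. Then $P/g^m$ and $Q/g^m$ are analytic in $(g,z)$ for small $g$ and $z\in[0,1]$. At $g=0$ they equal $P_0+Q_0z^m$ and $Q_0(1-z^m)$, and $Q$ vanishes at $z=1$. So $\mu=g^m\sqrt{1-z}\,H(g,z)$ with $H$ analytic, for $g\le g_0$ with some small $g_0$. Up to a convergent term,
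\[
S=\frac1\gamma\int_{g_*}^{g_0}g^{m-1-1/\gamma}\sqrt{1-z}\,H(g,z)\,dg.
\]
Write $H=\sum_{j\le N-m}g^jH_j(z)+O(g^{N-m+1})$. The contribution of the remainder converges, since $N+1>1/\gamma$. With $p=1/\gamma-m-j\ge0$, the $j$-th term contributes
\[
\frac{g_*^{-p}}\gamma\int_{g_*/g_0}^1z^{p-1}\sqrt{1-z}\,H_j(z)\,dz.
\]
This equals $C_jg_*^{-p}+C_j'+o(1)$ if $p>0$, and $C_j\ln g_*+C_j'+o(1)$ if $p=0$. It remains to expand $g_*$.
\end{proof}

\section{Zeroes and oscillations of the spectral density}\label{s:result}

At a hyperbolic point let $\phi$ be the solution of \eqref{eq} with $\lambda=\nu$ corresponding to $u_0$. Define $\alpha_{cr}$ and $C_0\in\mathbb R$ by $\phi=C_0\varphi_{\alpha_{cr}}(\cdot,\nu)$. Note that $\phi\in L_2$ exactly when $s<1$ or $\beta>\frac12$.

\begin{thm}\label{main}
Let $0<\gamma\le1$ and $q_1\in L_1(\mathbb R_+)$, let $\omega$ and $\alpha$ be arbitrary, and let $\nu$ be an inner point. Limits are taken as $\lambda\to\nu\pm0$, and $\cX$ is the set from Lemma \ref{exc}.

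1. If $\nu$ is regular, then $\rho_\alpha'$ is continuous and positive at $\nu$.

2. Let $\nu$ be hyperbolic. Put
\[
Z=\frac{e^{-2S(\ve)}}{\pi C_0^2}\ \text{ if }s<1,\qquad Z=\frac{|\ve|^{2\beta}}{\pi C_0^2G_\pm(\beta)}\ \text{ if }s=1.
\]
Then, with $\ve\notin\cX$ if $s<1$,
\begin{align}
\rho_\alpha'&\sim\frac Z{\sin^2(\alpha-\alpha_{cr})}&&\text{if }\alpha\ne\alpha_{cr},\label{a1}\\
\rho_{\alpha_{cr}}'&\sim\frac Z{(\lambda-\nu)^2}\Bigl(\int_0^{1/|\ve|}\varphi_{\alpha_{cr}}^2(x,\nu)dx\Bigr)^{-2}&&\text{if }s<1\text{ or }\beta\ge\tfrac12,\label{a2}\\
\rho_{\alpha_{cr}}'&\sim\frac{C_0^2\,|\ve|^{-2\beta}}{4\pi G_\pm(-\beta)}&&\text{if }s=1,\ \beta<\tfrac12.\label{a3}
\end{align}
If $s<1$, then $\ln\rho_\alpha'\sim-2S$ for every $\alpha$, with no exceptional set.

3. Let $\nu$ be elliptic, and let $\rho^0_\alpha=\pi^{-1}|[u_0,u_\alpha(\cdot,0)]|^{-2}$. If $s<1$ and either $\ve d_0>0$ or $\varkappa<0$, then $\rho_\alpha'\to\rho_\alpha^0$. Otherwise, with $\ve\notin\cX$ if $\varkappa>0$,
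\begin{equation}\label{comb}
\rho_\alpha'\sim\frac{\rho_\alpha^0}{K^2\cos^2\vartheta+K^{-2}\sin^2\vartheta},\qquad\vartheta=\Theta(\ve)+\mathrm{const}+o(1)\pmod\pi.
\end{equation}
If $\varkappa=0$, then $K$ has a limit $K_0\in(1,\infty)$, and the limit values of $\rho_\alpha'$ fill the segment $[\rho_\alpha^0K_0^{-2},\rho_\alpha^0K_0^2]$. If $\varkappa>0$, then $K\sim2e^S$ in \eqref{comb}, and $\liminf\rho_\alpha'=0$, $\limsup\rho_\alpha'=\infty$ for every $q_1\in L_1$.
\end{thm}

\begin{proof}
Assertion 1 is contained in Lemma \ref{dens}.

2. Let $f$ be the solution of \eqref{eq} corresponding to $u_+/\cN$. By \eqref{rho}, $\rho_\alpha'=\pi^{-1}|\cN|^{-2}|W\{f,\varphi_\alpha\}|^{-2}$. By Theorem \ref{thm:model}, $f\to\phi$ and $f'\to\phi'$ pointwise. So for $\alpha\ne\alpha_{cr}$, with no exceptional set,
\begin{equation}\label{rhoN}
\rho_\alpha'\sim\bigl(\pi C_0^2|\cN|^2\sin^2(\alpha-\alpha_{cr})\bigr)^{-1}.
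\end{equation}
This gives \eqref{a1}. For $\alpha=\alpha_{cr}$ we use Green's formula:
\[
C_0W\{f,\varphi_{\alpha_{cr}}\}=W\{f,\phi\}(0)=W\{f,\phi\}(X)-(\lambda-\nu)\int_0^Xf\phi\,dx.
\]

If $s<1$, take $X=y/2$. By \eqref{dom}, the first term on the right is $o(\ve)$, and the integral tends to $\|\phi\|^2$. This gives \eqref{a2}. Together with \eqref{rhoN} and $\ln|\cN|\sim S$, it also gives $\ln\rho_\alpha'\sim-2S$ for all $\alpha$.

If $s=1$, then \eqref{coul} gives $|f|+|f'|\le C(1+x)^{-\beta}$ for $x\le1/|\ve|$. For $\beta\ge\frac12$ take $X=1/|\ve|$, so that $W\{f,\phi\}(X)=O(|\ve|^{2\beta})$. If $\beta>\frac12$, the integral again tends to $\|\phi\|^2$. If $\beta=\frac12$, then by \eqref{coul} and Lemma \ref{avg}, $x^{1/2}(f-\phi)$ is small when $x$ is large and $|\ve|x$ is small. So $\int_0^X(f-\phi)\phi=o(\ln X)$. On the other hand, $\int_0^X\phi^2\asymp\ln X$, because $x^{1/2}\phi$ differs by $o(1)$ from a non-zero real combination of $\psi_+$ and $\overline{\psi_+}$. This proves \eqref{a2}.

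For $\beta<\frac12$ take $X=t/|\ve|$ with $t$ small and fixed. The integral term is $O(|\ve|^{2\beta}t^{1-2\beta})$. By Lemma \ref{avg}, $W\{f,\phi\}(X)=[u_+/\cN,u_0](X)+O(|\ve|X^{-2\beta})$. So \eqref{coul} and \eqref{frob} give, for $\ve\to+0$,
\[
\ve^{-2\beta}W\{f,\phi\}(X)\to\frac{t^{-\beta}}{c_-}[U(t),D_0\be_-]=-\frac{2c_+}{c_-}+O(t^{1-2\beta}).
\]
Letting $t\to0$ we obtain \eqref{a3}. The case $\ve\to-0$ is symmetric.

3. Let $z=[u_0(x_0),u_\alpha(x_0,\ve)]$. This function is continuous and non-zero, also at $\ve=0$. By \eqref{rho},
\[
\frac1{\pi\rho_\alpha'}=|\xi z+\zeta\bar z|^2=|z|^2\bigl(K^2\cos^2\vartheta+K^{-2}\sin^2\vartheta\bigr),
\]
where $K=|\xi|+|\zeta|$ and $2\vartheta=\sgn d_0\cdot\arg(\zeta\bar z/(\xi z))$. Theorem \ref{thm:model} now gives the limits and \eqref{comb}. If $\varkappa=0$, then $\vartheta$ is continuous and unbounded, which gives the set of limit values.

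Let $\varkappa>0$ and, by symmetry, $d_0<0<\ve$. Choose $\ve_n\to0$ outside $\cX$, and let $\cI_n=[\ve_n,\ve_n(1+\theta_n)]$ with $\theta_n=y(\ve_n)^{-2(1-s)/3}$. By \eqref{y}, on $\cI_n$ the turning points change by factors $1+O(\theta_n)$. So the kernels in $\Omega$ change by bounded factors, and $\sup_{\cI_n}\Omega\to0$. Thus \eqref{comb} holds on $\bigcup\cI_n$, with $\vartheta$ continuous on each $\cI_n$. For $x<y_1$ we have $d\le-\mu$, so $\partial_\ve\mu=d\,\partial_\ve d/\mu\le-\frac12$. Also $y_1$ decreases in $\ve$. Hence $\Theta$ decreases on $\cI_n$ by at least $c\,\ve_n\theta_ny\asymp y^{(1-s)/3}\to\infty$. So for large $n$ both $\cos\vartheta$ and $\sin\vartheta$ vanish somewhere on $\cI_n$, while $K\to\infty$.
\end{proof}

For $\gamma=1$, formula \eqref{a1} contains the theorem of \cite{NS}. It also evaluates the two limits of that theorem and shows that they are equal, since $d_0=0$. The next result shows that for $s<1$ the exceptional set cannot be removed, and that the logarithmic asymptotics admits no rate of convergence.

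\begin{thm}\label{sharp}
Let $\nu$ be hyperbolic with $s<1$.

1. There is a smooth $q_1$, with $x^pq_1\in L_1$ for all $0\le p<\frac{1-s}3$, such that $\limsup_{\lambda\to\nu+0}\rho_\alpha'e^{2S}=\infty$ for every $\alpha\ne\alpha_{cr}$.

2. For every positive function $\eta_0(\ve)\to0$ there is $q_1\in L_1$ such that, for every $\alpha\ne\alpha_{cr}$, $\ln\rho_\alpha'\ge-2(1-\eta_0)S$ along a sequence $\ve\to+0$.
\end{thm}

\begin{proof}
We place narrow wells just before a sparse sequence of turning points. Take $\ve_n\to+0$ with $y(\ve_{n+1})\ge5y(\ve_n)$, and $\theta_n>0$ such that
\[
\sum\theta_n^{1/2}<\infty,\qquad\theta_n^{3/2}y(\ve_n)^{1-s}\to\infty.
\]
The second condition means that $\theta_ny/\Lambda\to\infty$. We work with large $n$ and drop the index.

We have $\Psi_{11}(x,\ve)=\re\psi_+(x,\nu)+o(1)$ as $x\to\infty$, $\ve\to0$, and $\re\psi_+$ is a non-zero almost periodic function. So there is $x_*\in[(1-2\theta)y,(1-\theta)y]$ with $|\Psi_{11}(x_*)|\ge c$. Let $\mathsf b\ge0$ be smooth, supported in $[x_*,x_*+\frac1n]$, with integral one. On this interval put
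\[
q_1=\frac{z\,\mathsf b}{w^2(x_*)\Psi_{11}^2(x_*)},\qquad z\in[-3,-1].
\]
Outside all such intervals put $q_1=0$. Since $w^2(x_*)\asymp\theta^{-1/2}$, the well has $L_1$ norm $O(\theta^{1/2})$, and $q_1\in L_1$. The lower left entry of $\Psi^{-1}E\Psi$ is $\Psi_{11}^2$. Conjugation by $D$ multiplies this entry by $w^2$ and does not increase the others. Hence $V(x_*+\frac1n,x_*)=I+zE+o(1)$, uniformly in $z$.

Let $x_{**}=(1-\theta/2)y$. Let $S_1,S_2,S_3$ be the integrals of $\mu$ over $[y/2,x_*]$, $[x_*,x_{**}]$ and $[x_{**},y]$. Let $v_1,v_2$ be the real solutions with $v_1(y/2)=\be_+$ and $v_2(x_{**})=\be_-$. By Lemmas \ref{LG} and \ref{err}(b), at the point $x_*+\frac1n$
\[
v_1=e^{S_1}\bigl((1,1+z)^\top+o(1)\bigr),\qquad v_2=e^{S_2}(\be_-+o(1)).
\]
So $[v_1,v_2]$ changes sign as $z$ runs over $[-3,-1]$. We choose $z$ at which it vanishes; this choice does not involve the other wells. Then $v_1=e^{S_1-S_2}(1+o(1))v_2$.

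As $q_1=0$ on $[x_{**},2y]$, Lemmas \ref{LG}, \ref{err} and \ref{airy} give $\|v_+(x_{**})\|\le Ce^{S_3}$. Evaluating the constant $[v_+,v_1]=2\cN_1$ at $x_{**}$, we get $|\cN_1|\le Ce^{S_1-S_2+S_3}$. By \eqref{N}, $|\cN|\le Ce^{S-2S_2}$. By \eqref{size}, $S_2\ge c\,\theta^{3/2}y^{1-s}$. So \eqref{rhoN} yields, for large $n$,
\[
\ln\rho_\alpha'\ge-2S+c\,\theta_n^{3/2}S\qquad\text{at }\ve=\ve_n.
\]
For 1 take $y(\ve_n)=5^n$ and $\theta_n=n\,5^{-2n(1-s)/3}$. For 2 take $\theta_n=4^{-n}$, and let $\ve_n$ decrease so fast that, besides the conditions above, $\eta_0(\ve_n)\le\theta_n^2$.
\end{proof}

The theorem of the Introduction is the case $m=1$, $P_0=Q_0=\beta$ of Theorems \ref{main} and \ref{sharp} and Lemmas \ref{exc} and \ref{action}. In this case the integral in \eqref{lead} equals $\frac{\beta^{1/\gamma}}{2\gamma}\mathrm B\bigl(\frac32,\frac{1-\gamma}{2\gamma}\bigr)$.

Without a periodic background all points can be classified explicitly.

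\begin{cor}\label{free}
Let $q\equiv0$, $c\ne0$, $\omega>0$. On $(0,\infty)$ the density $\rho_\alpha'$ is continuous and positive, except at $\omega^2$ and at the points $l^2\omega^2$ with $2\le l\le1+\frac1{2\gamma}$.

1. The point $\omega^2$ is hyperbolic, with $m=1$ and $P_0=Q_0=|c|/(4\omega)$.

2. For $\gamma\le\frac12$ the point $4\omega^2$ is hyperbolic, with $m=2$ and $Q_0=5P_0=5c^2/(192\omega^3)$.

3. For $3\le l\le1+\frac1{2\gamma}$ the point $l^2\omega^2$ is elliptic, with $m=2$, $d_0<0$ and $\varkappa=1-2(l-1)\gamma$. The density has a positive limit from the left and no limit from the right. From the right it oscillates between two positive bounds if $\varkappa=0$, and between $0$ and $\infty$ if $\varkappa>0$.
\end{cor}

\begin{proof}
The period $a$ can be taken arbitrarily small. So by Lemma \ref{avg}, all points other than $n^2\omega^2$, $1\le n\le N$, are regular. Assertion 1 follows from \eqref{beta}.

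Let $\nu=n^2\omega^2$ with $2\le n\le N$. For constant $g$, the equation $-\psi''+gq_0\psi=\lambda\psi$ is Mathieu's equation with parameter $\mathsf q=g|c|/(2\omega^2)$. By \cite[\S28.6]{DLMF}, the edges of its $n$-th gap are $\omega^2\mathsf a_\pm$, where $\mathsf a_+-\mathsf a_-\asymp\mathsf q^n$ and, up to $O(\mathsf q^3)$,
\[
\mathsf a_+=4+\tfrac5{12}\mathsf q^2,\quad\mathsf a_-=4-\tfrac1{12}\mathsf q^2\quad(n=2),\qquad\mathsf a_\pm=n^2+\frac{\mathsf q^2}{2(n^2-1)}\quad(n\ge3).
\]

For constant $g$ the matrix $\Psi$ of Lemma \ref{avg} is $2\pi/\omega$-periodic, because the construction creates no frequencies outside $\omega\mathbb Z$. So at an edge the system \eqref{frozen} has a $2\pi/\omega$-periodic solution. It is nearly constant, as the coefficients are small. Integrating over the period gives $\min(|P|,|Q|)=O(g^{N+1})$. Thus each edge lies within $O(g^{N+1})$ of a zero of $P$ or of $Q$, regarded as functions of $\ve$.

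The gap has width of order $g^n$, so $b\not\equiv0$. Midway between the two zeroes, $P$ and $Q$ are positive and much larger than $g^{N+1}$. There \eqref{frozen} has an exponentially growing solution in the positive quadrant, so this point lies in the gap. Hence the two edges correspond to different zeroes, and $l=n$. These zeroes are $\ve\sim-P_0g^m$ and $\ve\sim Q_0g^m$, while $\ve=\sqrt\lambda-n\omega$. Comparing with $\mathsf a_\pm$ gives $m=2$ and the stated values. It remains to apply Theorem \ref{main}.
\end{proof}

\section{Discussion}\label{s:disc}

We end with a comparison of methods and with the cases left open.

1. Step V uses the two-scale picture of \cite{HKS,NS}, in which the summable term acts only for $x\ll1/|\ve|$. We do not discretize, and the limit equation is solved in closed form. This gives the constants and the case $\alpha=\alpha_{cr}$ for all $q_1\in L_1$.

2. Matching hyperbolic and oscillatory regions through a turning point is the approach of \cite{S} for $\gamma>\frac12$. Two ingredients take us further. The normal form of Lemma \ref{avg} holds to any order, uniformly in $\ve$. The weight $w^2+w^{-2}$ in Lemma \ref{LG} measures how strongly $q_1$ is amplified near the turning point. Its largest relevant value, $y^{(1-s)/3}$, is the source of the optimal exponent.

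3. The peaks in \eqref{comb} come from states trapped in $(0,y_1)$ behind a narrow instability zone. The same mechanism produces ladders of resonances for adiabatically perturbed periodic operators; see, for example, \cite{KM}. Here the ladder belongs to a single operator and accumulates at one point.

4. We have not treated band edges or parabolic points. There are no parabolic points if $\gamma>\frac12$ or $q\equiv0$, and no first order resonance is parabolic. At such a point the leading matrix is nilpotent and $w$ or $w^{-1}$ is unbounded already for $\ve=0$. We expect that the answer there depends on $q_1$ unless it decays faster.

\end{document}
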